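\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}

\title[A short proof of Hutchings' inequality]{A short proof of Hutchings' inequality for the Calabi invariant without boundary assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the Calabi invariant of an area-preserving disc diffeomorphism is smaller than the asymptotic mean action on the boundary. Then it is an upper bound for the infimum of the mean actions of the periodic points. Hutchings proved this for maps that are a rotation near the boundary, and Pirnapasov deduced the general case using generating functions. We replace that deduction by one cut-off of a Hamiltonian and one differential inequality. We also derive Hutchings' case briefly from the standard properties of ECH capacities, so that no earlier result on mean actions is assumed.
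\end{abstract}

\maketitle

\section{Introduction}

Write the points of $\CC$ as $z=\sqrt{s}\,e^{2\pi i\theta}$ with $s\geq 0$ and $\theta\in\R/\Z$, and put $\beta=s\,d\theta$ and $\omega=ds\wedge d\theta$. The closed unit disc $\D=\{s\leq 1\}$ then has area $1$. Let $\phi$ be an area-preserving diffeomorphism of $\D$, that is, a $C^\infty$ diffeomorphism with $\phi^*\omega=\omega$. An \emph{action} of $\phi$ is a function $f$ with
\[
df=\phi^*\beta-\beta .
\]
It is determined up to a constant. The averages $\frac1n\sum_{i=0}^{n-1}f(\phi^i(x))$ have the same limit for all $x\in\partial\D$ (see Section \ref{sec:ham}), and $f_{(\phi,a)}$ denotes the action for which this limit equals $a$. Let $P(\phi)$ be the set of periodic points. The \emph{Calabi invariant}, and the \emph{mean action} of a point $x\in P(\phi)$ of period $d$, are
\[
\V(\phi,a):=\int_{\D}f_{(\phi,a)}\,\omega,
\qquad
A_{(\phi,a)}(x):=\frac1d\sum_{i=0}^{d-1}f_{(\phi,a)}(\phi^i(x)).
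\]

Hutchings compared these quantities for maps that are rigid near the boundary.

\begin{thm}[{\cite[Theorem 1.2]{Hut16}}]\label{hut}
Let $\phi$ be an area-preserving diffeomorphism of $\D$ that is a rotation in a neighborhood of $\partial\D$. If $\V(\phi,0)<0$, then $\inf_{x\in P(\phi)}A_{(\phi,0)}(x)\leq\V(\phi,0)$.
\end{thm}

\begin{rem}\label{scale}
Adding a constant to the action shifts its average, its boundary mean and all mean actions by that constant. Rescaling $\omega$, or conjugating by a dilation, multiplies them all by one positive factor. So our normalizations are harmless, and Theorem \ref{hut} applies on any disc centered at the origin, to any action whose average is less than its boundary value.
\end{rem}

Pirnapasov showed that the rigidity assumption can be dropped. The purpose of this note is to give a short proof of his theorem.

\begin{mainthm}[\cite{Pir}]\label{main}
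Every area-preserving diffeomorphism $\phi$ of $\D$ with $\V(\phi,0)<0$ satisfies
\[
\inf\big\{A_{(\phi,0)}(x)\ \big|\ x\in P(\phi)\big\}\leq\V(\phi,0).
\]
\end{mainthm}

As in \cite{Pir}, we extend $\phi$ across a thin collar, and the problem is to control the periodic orbits that this creates. Our observation is that their mean actions need a sharp bound only from \emph{below}. So we do not slow the boundary motion down to the identity, but speed it up to a fast rotation. The error terms of the cut-off then have the right sign, and we obtain the following.

\begin{thm}\label{ext}
Let $\phi$ be an area-preserving diffeomorphism of $\D$. For each $\epsilon\in(0,1)$ there are an area-preserving diffeomorphism $\phi_\epsilon$ of $\D_\epsilon:=\{s\leq1+\epsilon\}$ and an action $f_\epsilon$ of $\phi_\epsilon$ such that:
\begin{enumerate}
\item $\phi_\epsilon=\phi$ and $f_\epsilon=f_{(\phi,0)}$ on $\D$;
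\item near $\partial\D_\epsilon$, the map $\phi_\epsilon$ is a rotation and $f_\epsilon$ is a nonnegative constant;
\item $\sup|f_\epsilon|$ is bounded independently of $\epsilon$;
\item the average of $f_\epsilon$ over every periodic orbit in $\D_\epsilon\setminus\D$ is at least $-\eta(\epsilon)$, where $\eta(\epsilon)\to0$ as $\epsilon\to0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $c$ with $\V(\phi,0)<c<0$. By (1) and (3), the average $V_\epsilon$ of $f_\epsilon$ over $\D_\epsilon$ tends to $\V(\phi,0)$ as $\epsilon\to0$. Choose $\epsilon$ with $V_\epsilon<c<-\eta(\epsilon)$. By (2), Theorem \ref{hut} gives a periodic orbit of $\phi_\epsilon$ on which $f_\epsilon$ has average less than $c$. By (4) this orbit lies in $\D$. By (1) its points $x$ belong to $P(\phi)$ and satisfy $A_{(\phi,0)}(x)<c$. Now let $c$ decrease to $\V(\phi,0)$.
\end{proof}

Section \ref{sec:ham} recalls some classical facts, and Section \ref{sec:ext} proves Theorem \ref{ext}. A reader who takes Theorem \ref{hut} as known, as is done in \cite{Pir}, can stop there. Section \ref{sec:hut} adds a short proof of Theorem \ref{hut}. Like the original proof it relies on the volume asymptotics in embedded contact homology (ECH), but it does not need the knot filtration constructed in \cite{Hut16}.

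\subsection*{Pseudo-rotations and earlier work}
Theorem \ref{main} was used in \cite{Pir} to show that $\V(\phi,0)=0$ when $\phi$ is a pseudo-rotation, that is, when it has exactly one periodic point. Le Calvez \cite{LeC} gave a finite dimensional proof of this identity for pseudo-rotations that restrict to a rotation of $\partial\D$. Bramham and Pirnapasov \cite{BP} combined the inequality with spectral invariants to remove the hypothesis $\V(\phi,0)<0$.

\begin{rem}
The plan of extending $\phi$ and applying Theorem \ref{hut} is Pirnapasov's. In the 2021 version of \cite{Pir} he passes to a high iterate, extends a generating function in the class $C^1$, smooths it by Whitney approximation, and checks that the result still generates a diffeomorphism. None of these steps occurs here. He also remarks that an attempt with Hamiltonians ran into the problem of bounding the mean action in the collar; inequality \eqref{key} below solves that problem.

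Compactly supported Hamiltonian extensions appear in \cite{BP} and \cite[\S2.5]{ACPS}. In the latter they control orbits of bounded period when the boundary rotation number is rational, while the irrational case uses the Herman--Yoccoz theorem and generating functions. For maps that are already rotations near the boundary, Hutchings \cite[\S2.3]{Hut16} inserts a twist whose orbits have too much action to affect the infimum. Property (4) plays the same role.
\end{rem}

\begin{rem}
The idea of Section \ref{sec:hut}, to increase each action in proportion to the period and compare with the growth of volume, is due to Hutchings \cite[\S1.2]{Hut25}. He carries it out for general surfaces by different estimates. For the disc it is enough to add a constant to the Hamiltonian and take the region under its graph; such regions are used for disc maps in \cite{Edt}. The use of Sard's theorem, and the differentiation of spectral invariants at almost every parameter, follow Irie \cite{Irie15,Irie21}.
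\end{rem}

\section{Hamiltonians for area-preserving maps of the disc}\label{sec:ham}

A \emph{Hamiltonian} is a smooth function $H(t,z)=H_t(z)$ that is $1$-periodic in $t$. Its vector field is defined by $\omega(X_{H_t},\cdot)=dH_t$, so its flow $\phi_H^t$ solves
\[
\dot s=\partial_\theta H,\qquad \dot\theta=-\partial_sH .
\]
For example, $M(1-s)$ generates the rotations $R_{Mt}(z)=e^{2\pi iMt}z$.

By Smale's theorem \cite{Sma} and Moser's argument for manifolds with boundary \cite{Ban}, every area-preserving diffeomorphism $\phi$ of $\D$ is joined to the identity by a smooth area-preserving isotopy. If $\phi$ is compactly supported in the interior, the isotopy can be chosen so too. We make it stationary for $t$ near $0$ and $1$. Since $\D$ is simply connected and $\partial\D$ is invariant, it follows that
\[
\phi=\phi_H^1\quad\text{for a Hamiltonian $H$ that vanishes on }\partial\D .
\]
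If $\phi=R_M$ near $\partial\D$, we apply the compactly supported statement to $R_{-M}\circ\phi$ and compose the isotopy with $R_{Mt}$. This gives $H=M(1-s)$ near $\partial\D$.

For any Hamiltonian $H$ put
\begin{equation}\label{act}
L_H:=H+\beta(X_H)=H-s\,\partial_sH,
\qquad
f_H(x):=\int_0^1L_H\big(t,\phi_H^t(x)\big)\,dt .
\end{equation}
Cartan's formula gives $\frac{d}{dt}(\phi_H^t)^*\beta=(\phi_H^t)^*dL_H(t,\cdot)$, so $f_H$ is an action of $\phi_H^1$. By periodicity, the sum of $f_H$ over the first $n$ points of an orbit is the integral of $L_H$ along the trajectory over $[0,n]$.

We also need the basic properties of Poincar\'e's rotation number.

\begin{lem}\label{rot}
Let $g(t,\theta)$ be smooth and $1$-periodic in both variables. For $b\in\R$, all real solutions of $\dot\vartheta=g(t,\vartheta)-b$ have the same limit $\rho(b):=\lim_{n\to\infty}\vartheta(n)/n$, and $\rho$ is continuous. Moreover, every $C^1$ function $\theta:[0,\infty)\to\R$ with $\dot\theta\geq g(t,\theta)-b$ satisfies $\liminf_{n\to\infty}\theta(n)/n\geq\rho(b)$.
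\end{lem}

\begin{proof}
The time-one map $F_b$ of the equation is the lift of an orientation-preserving circle diffeomorphism. Its rotation number $\rho(b)$ satisfies the classical bound $|F_b^n(x)-x-n\rho(b)|\leq1$. Thus $\rho$ is the uniform limit of the continuous functions $b\mapsto F_b^n(0)/n$. By the comparison principle for scalar differential equations, $\theta(n)\geq F_b^n(\theta(0))$, which gives the last assertion.
\end{proof}

Suppose that $H$ vanishes on $\partial\D$, and take $g(t,\theta):=-\partial_sH|_{s=1}$. Along a trajectory in $\partial\D$ we have $L_H=\dot\theta=g(t,\theta)$. So the averages of $f_H$ along every boundary orbit tend to $\rho(0)$, which means that
\begin{equation}\label{norm}
f_{(\phi,0)}=f_H-\rho(0)\qquad\text{for }\phi=\phi_H^1 .
\end{equation}

\section{Proof of Theorem \ref{ext}}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{ext}]
Write $\phi=\phi_H^1$ with $H=0$ on $\partial\D$, and let $g$ and $\rho$ be as above. Extend $H$ smoothly to $\R/\Z\times\CC$ in any way. Choose $M>0$ that bounds $|\partial_sH|$ and $|\partial_s^2H|$ for $1\leq s\leq2$, and put $G:=M(1-s)$. Then $\rho(0)\leq M$, and on the collar $N_\epsilon:=\{1\leq s\leq1+\epsilon\}$ we have
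\begin{equation}\label{HG}
|H|\leq -G\leq M\epsilon,\qquad\text{hence}\qquad 0\leq H-G\leq2M\epsilon .
\end{equation}
Take a smooth function $\chi(s)$ with $\chi=1$ for $s\leq1$, $\chi=0$ for $s\geq1+\epsilon/2$, and $-3/\epsilon\leq\chi'\leq0$. Define
\[
K:=\chi H+(1-\chi)G,\qquad \phi_\epsilon:=\phi_K^1|_{\D_\epsilon},\qquad f_\epsilon:=f_K-\rho(0).
\]
Since $K$ is constant on each boundary circle of $N_\epsilon$, its flow preserves $\D$ and $N_\epsilon$. On $\D$ we have $K=H$, so (1) follows from \eqref{norm}. For $s>1+\epsilon/2$ we have $K=G$ and $L_K=M$. There $\phi_\epsilon=R_M$ and $f_\epsilon=M-\rho(0)\geq0$, which is (2).

The angular velocity of a trajectory of $K$ in $N_\epsilon$ is
\[
\dot\theta=-\partial_sK=-\partial_sH+(1-\chi)(M+\partial_sH)+|\chi'|\,(H-G).
\]
The last two terms are nonnegative. Therefore
\begin{equation}\label{key}
\dot\theta\ \geq\ -\partial_sH\ \geq\ g(t,\theta)-M\epsilon .
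\end{equation}
The same formula and \eqref{HG} give $-M\leq\dot\theta\leq7M$. Also $|K|\leq M\epsilon$ on $N_\epsilon$, by \eqref{HG}. Since $L_K=K+s\dot\theta$, we obtain
\[
|L_K|\leq15M\qquad\text{and}\qquad L_K\geq\dot\theta-2M\epsilon\qquad\text{on }N_\epsilon .
\]
The first bound and (1) give (3). For a periodic orbit in $N_\epsilon$, lift $\theta$ to $\R$ along its trajectory. By the second bound, \eqref{key} and Lemma \ref{rot}, the average of $f_K$ over the orbit is
\[
\lim_{n\to\infty}\frac1n\int_0^nL_K\,dt\ \geq\ \liminf_{n\to\infty}\frac{\theta(n)-\theta(0)}{n}-2M\epsilon\ \geq\ \rho(M\epsilon)-2M\epsilon .
\]
So (4) holds with $\eta(\epsilon):=\rho(0)-\rho(M\epsilon)+2M\epsilon$, which tends to $0$ because $\rho$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{hut}}\label{sec:hut}

On $\CC^2$ we use coordinates $(z,w)$, with $z$ as before and $w=\sqrt{\sigma}\,e^{2\pi it}$, and we put $\lambda:=s\,d\theta+\sigma\,dt$. Volumes are taken with respect to $\frac12d\lambda\wedge d\lambda$. A \emph{star-shaped domain} is a compact domain $X\subset\CC^2$ with smooth boundary along which the radial field $Z=s\partial_s+\sigma\partial_\sigma$ points strictly outwards. A \emph{closed characteristic} is a closed curve $\gamma\subset\partial X$ tangent to the kernel of $d\lambda|_{\partial X}$, oriented so that $\lambda$ is positive on it.

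We use the following properties of the ECH capacities. They are defined in \cite{Hut11}, where (a) is proved. For (b) without nondegeneracy assumptions see \cite[\S2]{Irie15}, and for (c) see \cite{CGHR}.

\begin{thm}\label{ech}
One can assign numbers $c_k(X)\in[0,\infty)$, $k\geq1$, to every star-shaped domain $X$ so that:
\begin{enumerate}
\item[(a)] if $X\subset rX'$ with $r>0$, then $c_k(X)\leq r^2c_k(X')$;
\item[(b)] $c_k(X)=\sum_j\int_{\gamma_j}\lambda$ for finitely many closed characteristics $\gamma_j$, not necessarily distinct;
\item[(c)] $\lim_{k\to\infty}c_k(X)^2/k=4\vol(X)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{hut}]
Write $\phi=\phi_H^1$ with $H=M(1-s)$ near $\partial\D$. Extend $H$ to $\CC$ by this formula, and extend $\phi$ accordingly. For an integer $N$, the Hamiltonian $N(1-s)+H_t\circ R_{-Nt}$ has the same time-one map, and it replaces $L_H$ by $N+L_H\circ R_{-Nt}$. So we may assume that $L_H>0$ everywhere. Then $M>0$. Also $H\geq0$ on $\D$, since $\partial_s(H/s)=-L_H/s^2<0$ and $H=0$ at $s=1$.

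On $\D$ we have $f_H=f_{(\phi,M)}$. Put
\[
V:=\V(\phi,M),\qquad a:=\min\Big\{M,\ \inf_{x\in P(\phi)}A_{(\phi,M)}(x)\Big\}\geq\min L_H>0,
\]
where $P(\phi)$ still denotes the periodic points in $\D$. The hypothesis says that $V<M$, so it suffices to prove $a\leq V$.

For $\delta>0$ consider the compact set
\[
X_\delta:=\{(z,w)\in\CC^2\mid \sigma\leq H_t(z)+\delta\}.
\]
This makes sense at $w=0$, because $H\geq0$ on $\D$ and $H$ is independent of $t$ outside $\D$. For the same reasons, $\D\times\{0\}$ lies in the interior of $X_\delta$, and $F:=\sigma-H_t(z)$ is smooth away from $\D\times\{0\}$. On the level $\{F=\delta\}$ we have $dF(Z)=L_H+\delta>0$, so $X_\delta$ is a star-shaped domain. Integration by parts in $s$ gives $V=\int_0^1\!\int_\D L_H\,\omega\,dt=2\int_0^1\!\int_\D H\,\omega\,dt$, and hence
\begin{equation}\label{vol}
2\vol(X_\delta)=V+2\delta+\delta^2/M .
\end{equation}

The characteristics of $\partial X_\delta$ are the trajectories of the Hamiltonian vector field of $-F$. Along them $\dot z=X_{H_t}(z)$, and $\dot t=1$ where $w\neq0$. The form $\lambda$ takes the value $L_H+\delta$ on this vector field. So a closed characteristic $\gamma$ of period $T$ satisfies
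\begin{equation}\label{char}
\int_\gamma\lambda=T(A+\delta),
\end{equation}
where $A$ is the time average of $L_H$ along $\gamma$. Either $\gamma$ is the circle $\partial X_\delta\cap\{w=0\}$, with $T=1/M$ and $A=M$, or $T$ is a positive integer and $TA$ is the sum of $f_H$ over a $T$-periodic orbit of $\phi$ in $\CC$. Since $L_H=M$ outside $\D$, in all cases $A\geq a$.

\begin{claim}\label{null}
All finite sums of the numbers $TA$ lie in a Borel set $\Sigma\subset\R$ of measure zero that does not depend on $\delta$.
\end{claim}

\noindent\underline{Proof:} Let $S_n(z):=\sum_{i=0}^{n-1}f_H(\phi^i(z))+\frac12\omega(\phi^n(z),z)$. Since $\beta_z=\frac12\omega(z,\cdot)$, we have
\[
dS_n(z)v=\tfrac12\,\omega\big(\phi^n(z)-z,\ d\phi^n(z)v+v\big).
\]
So each number $TA$ is either $1$ or a critical value of $S_T$. A finite sum of them is therefore an integer, or an integer plus a critical value of one of the countably many smooth functions $S_{n_1}(z_1)+\dots+S_{n_m}(z_m)$ on $\CC^m$. Sard's theorem gives the claim.\hfill$\diamond$

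\begin{claim}\label{mono}
For each $k$, the function $\delta\mapsto c_k(X_\delta)/(a+\delta)$ is nonincreasing on $(0,\infty)$.
\end{claim}

\noindent\underline{Proof:} The boundary $\partial X_\delta$ is a radial graph over the unit sphere that depends smoothly on $\delta$. So $c(\delta):=c_k(X_\delta)$ is locally Lipschitz by (a). By (b), \eqref{char} and Claim \ref{null}, for every $\delta$ there is a total period $p$ in the countable set $\Z+\frac1M\Z$ such that
\[
c(\delta)-p\delta\in\Sigma\qquad\text{and}\qquad c(\delta)\geq p\,(a+\delta).
\]
For fixed $p$, the locally Lipschitz function $h(\delta)=c(\delta)-p\delta$ has derivative zero almost everywhere on $h^{-1}(\Sigma)$. Indeed, the area formula gives $\int_{h^{-1}(\Sigma)}|h'|=\int_\Sigma\#h^{-1}(y)\,dy=0$. Taking the union of the exceptional sets over all $p$, we conclude that $c'(\delta)\leq c(\delta)/(a+\delta)$ for almost every $\delta$. This proves the claim.\hfill$\diamond$

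\medskip
Now let $k\to\infty$. By Claim \ref{mono}, (c) and \eqref{vol}, the function
\[
\delta\longmapsto\frac{V+2\delta+\delta^2/M}{(a+\delta)^2}
\]
is nonincreasing on $(0,\infty)$. Its derivative at $\delta=0$ is $2(a-V)/a^3$, so $a\leq V$.
\end{proof}

\end{document}
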